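\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,times}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\B}{{\mathbb B}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\bu}{{\mathbf u}}

\begin{document}

\title[Spectral bounds on starlike domains]{A short proof of the sharp spectral bounds on starlike domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isoperimetric, membrane, transplantation, eigenvalue sum, heat trace.}
\subjclass[2020]{Primary 35P15. Secondary 35J20, 52A40}

\begin{abstract}
Laugesen and Siudeja proved that among starlike domains, the ball maximizes every concave increasing sum of Dirichlet eigenvalues, after normalization by volume and a geometric factor. We give a short proof in all dimensions. Their averaging over the orthogonal group is replaced by one pointwise identity for complete eigenspaces of the ball, and incomplete eigenspaces are handled by the ordering of the eigenvalues.

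The equality case follows from the mean value property, with no smoothness hypothesis. The Neumann and Robin inequalities follow from the same identity.
\end{abstract}

\maketitle

\section{\bf Introduction}
\label{sec:intro}

Why does the ball have the largest eigenvalue sums among starlike domains, once one corrects for volume and for lack of roundness? Laugesen and Siudeja \cite{LS14} discovered this extremal property, and proved it by averaging trial functions over the orthogonal group. We will see that it comes down to the Pythagorean theorem, provided the eigenfunctions of the ball are transplanted a whole eigenspace at a time.

Throughout, $0<\lambda_1<\lambda_2\leq\lambda_3\leq\dots$ are the eigenvalues of $-\Delta$ with Dirichlet boundary conditions on a bounded domain $\Omega\subset\R^d$, $d\geq2$. We begin in the plane, where the statement is most concrete. All dimensions are covered by Theorem~\ref{th:D}, and other boundary conditions by Theorem~\ref{th:NR}.

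For a starlike plane domain with area $A$ and outward unit normal $\nu$, put
\begin{equation}\label{eq:Gplane}
G_0=\frac1{2\pi}\int_{\partial\Omega}\frac{ds}{x\cdot\nu},\qquad
G_1=\frac{2\pi}{A^2}\int_\Omega|x|^2\,dx,\qquad G=\max\{G_0,G_1\}.
\end{equation}
All three numbers equal $1$ for the unit disk $\D$.

\begin{theorem}[Dirichlet in the plane; {\cite[Theorem 1.1]{LS14}}]\label{th:plane}
Let $\Omega=\{re^{i\theta}:0\leq r<R(\theta)\}$, with $R$ positive, Lipschitz and $2\pi$-periodic. For every $n\geq1$ and every concave increasing $\Phi:(0,\infty)\to\R$,
\[
\sum_{j=1}^n\Phi\big(\lambda_j(\Omega)A/G\big)\leq\sum_{j=1}^n\Phi\big(\lambda_j(\D)\pi\big).
\]
Moreover $\lambda_j(\Omega)A/G_0\leq\lambda_j(\D)\pi$ for $j=1,2$.
\end{theorem}

Here is the idea. Suppose $A=\pi$, and map $\Omega$ to the disk by the area preserving transformation $re^{i\theta}\mapsto\rho e^{i\phi}$, where $\rho=r/R(\theta)$ and $\phi'(\theta)=R(\theta)^2$. An eigenfunction of the disk becomes a trial function such as $f(\rho)\cos\ell\phi$, whose energy contains an awkward cross term. That term cancels as soon as we add the energy of the companion function:
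\[
|\nabla(f(\rho)\cos\ell\phi)|^2+|\nabla(f(\rho)\sin\ell\phi)|^2
=f'(\rho)^2|\nabla\rho|^2+\ell^2f(\rho)^2|\nabla\phi|^2 .
\]
On integration, the two terms on the right produce the factors $G_0$ and $G_1$. The same cancellation occurs in every dimension, by reflection symmetry (Proposition~\ref{pr:energy}). Thus the sum of the first $n$ eigenvalues is bounded whenever $n$ completes an eigenspace of the ball. The other values of $n$ need no trial functions at all (Lemma~\ref{le:seq}).

\subsection*{Prior work, and what is new}
The bound on $\lambda_1$ goes back to P\'olya and Szeg\H{o} \cite{PS51} in the plane and to Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK08} in higher dimensions. The general theorem is due to Laugesen and Siudeja \cite{LS14}. From them we take the volume preserving map, the geometric factors, and the plan of bounding sums first and then majorizing. We also follow them in deducing the bound on $\lambda_2$ from the Ashbaugh--Benguria theorem \cite{AB92}, a step they credit to Brasco and which appears also in \cite{FK08}. That theorem is used for nothing else.

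The proof in \cite[\S\S4--6]{LS14} composes each eigenfunction with an orthogonal matrix, splits its energy into three integrals, and averages each against Haar measure. Two of the averages require a change of variable by the inverse boundary map and a second averaging over a stabilizer subgroup, and one of these also requires Schur's lemma. The same authors later gave a shorter averaging argument \cite{LS15}, but it uses commutativity of rotations and so is confined to the plane. We know of no other proofs. The argument below needs none of these averaging steps, and it is the same in every dimension.

Summing over an eigenspace to gain symmetry is a classical device. It underlies the addition theorem for spherical harmonics, Takahashi's immersions by eigenfunctions \cite{T66}, and P\'olya and Schiffer's conformal transplantation of sine--cosine pairs \cite{PS54}. For its use on the ball, see for instance \cite{BP15}. Strichartz \cite{S96} applied it to eigenvalue sums on homogeneous spaces, and El Soufi, Harrell, Ilias and Stubbe \cite{EHIS17} pass from Riesz means to partial sums by a convexity principle akin to Lemma~\ref{le:seq}. Our contribution is the observation that these elementary devices replace all the averaging in \cite{LS14}, together with a new proof of the equality case.

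\section{\bf The transformation and the geometric factors}
\label{sec:setup}

Let $\B$ and $\Sp$ be the unit ball and sphere in $\R^d$. Write $V$ for volume and $\fint$ for the mean value over $\Sp$. A \emph{Lipschitz-starlike} domain is a set
\[
\Omega=\{r\xi:\xi\in\Sp,\ 0\leq r<R(\xi)\}
\]
with $R$ positive and Lipschitz on $\Sp$. Its volume satisfies $V(\Omega)/V(\B)=\fint R^d$.

Call a Lipschitz map $H:\Sp\to\Sp$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\fint(f\circ H)\,R^d=\fint R^d\cdot\fint f\qquad\text{for all $f\in C(\Sp)$.}
\end{equation}
The maps used in \cite{LS14} are the bi-Lipschitz homeomorphisms with Jacobian $R^d/\fint R^d$. They are all admissible, by change of variable. We prove the theorems for every admissible $H$. The next lemma, proved in Section~\ref{sec:exist}, serves only to show that there is one.

\begin{lemma}\label{le:exist}
Each Lipschitz-starlike domain has an admissible bi-Lipschitz homeomorphism $H$.
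\end{lemma}

\subsection*{The geometric factors}
Extend $R$ and $H$ to $\R^d\setminus\{0\}$ so as to be constant on rays. They are differentiable almost everywhere. With $\lVert\cdot\rVert$ denoting the Hilbert--Schmidt norm, the factors of \cite{LS14} are
\begin{equation}\label{eq:G}
G_0=\frac{\fint\big(R^{d-2}+|\nabla R|^2R^{d-4}\big)}{\big(\fint R^d\big)^{(d-2)/d}},\qquad
G_1=\frac{\fint\lVert DH\rVert^2R^{d-2}}{(d-1)\big(\fint R^d\big)^{(d-2)/d}},
\end{equation}
and $G=\max\{G_0,G_1\}$. They are unchanged by dilation of $\Omega$. For a centered ball one takes $H$ to be the identity, and then $G_0=G_1=1$.

In the plane take $H(e^{i\theta})=e^{i\phi(\theta)}$ with $\phi'=\pi R^2/A$. Then \eqref{eq:G} reads $G_0=\fint(1+R'^2/R^2)$ and $G_1=\fint\phi'^2$. These values agree with \eqref{eq:Gplane}, since $ds/(x\cdot\nu)=(1+R'^2/R^2)\,d\theta$ and $\int_\Omega|x|^2\,dx=\frac14\int_0^{2\pi}R^4\,d\theta$.

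\subsection*{The volume preserving transformation}
Assume $V(\Omega)=V(\B)$, that is, $\fint R^d=1$. Define
\[
\rho(x)=\frac{|x|}{R(x)},\qquad T(x)=\rho(x)H(x),\qquad T(0)=0.
\]
The map $T$ is Lipschitz, being the extension of $H/R$ from $\Sp$ that is homogeneous of degree one. It sends $\Omega$ into $\B$ and $\partial\Omega$ into $\Sp$.

Use coordinates $x=tR(\xi)\xi$ on $\Omega$, with $0<t<1$ and $\xi\in\Sp$. Then $\rho(x)=t$, $T(x)=tH(\xi)$ and $dx=t^{d-1}dt\,R(\xi)^d\,dS(\xi)$. Since $\xi\cdot\nabla R(\xi)=0$ and $DH(x)=DH(\xi)/|x|$, we also have
\[
|\nabla\rho(x)|^2=R(\xi)^{-2}+|\nabla R(\xi)|^2R(\xi)^{-4},\qquad
\rho(x)^2\lVert DH(x)\rVert^2=R(\xi)^{-2}\lVert DH(\xi)\rVert^2 .
\]
Integrating first in $\xi$ and using \eqref{eq:adm} and \eqref{eq:G}, we get for $f\in C(\overline\B)$ and $g\in C[0,1]$ that
\begin{align}
\int_\Omega f\circ T\,dx&=\int_\B f\,dy,\label{eq:I}\\
\int_\Omega g(\rho)\,|\nabla\rho|^2\,dx&=G_0\int_\B g(|y|)\,dy,\label{eq:I0}\\
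\int_\Omega g(\rho)\,\rho^2\lVert DH\rVert^2\,dx&=G_1\int_\B(d-1)\,g(|y|)\,dy.\label{eq:I1}
\end{align}

\section{\bf Main results}
\label{sec:main}

\begin{theorem}[Dirichlet]\label{th:D}
Let $\Omega\subset\R^d$ be Lipschitz-starlike, $d\geq2$, and let $H$ be admissible. For every $n\geq1$ and every concave increasing $\Phi:(0,\infty)\to\R$,
\begin{equation}\label{eq:main}
\sum_{j=1}^n\Phi\big(\lambda_j(\Omega)V(\Omega)^{2/d}/G\big)\leq\sum_{j=1}^n\Phi\big(\lambda_j(\B)V(\B)^{2/d}\big).
\end{equation}
In particular, centered balls maximize
\[
(\lambda_1^s+\dots+\lambda_n^s)^{1/s}\,V^{2/d}/G\quad(0<s\leq1)\qquad\text{and}\qquad(\lambda_1\cdots\lambda_n)^{1/n}\,V^{2/d}/G,
\]
and they minimize
\[
\sum_{j=1}^n(\lambda_jV^{2/d}/G)^s\quad(s<0)\qquad\text{and}\qquad\sum_{j=1}^n\exp(-t\lambda_jV^{2/d}/G)\quad(t>0).
\]
The two lowest eigenvalues satisfy
\begin{equation}\label{eq:low}
\lambda_j(\Omega)V(\Omega)^{2/d}/G_0\leq\lambda_j(\B)V(\B)^{2/d},\qquad j=1,2 .
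\end{equation}

Equality statement: if equality holds in \eqref{eq:low} for $j=1$, then $\Omega$ is a centered ball.
\end{theorem}

This is \cite[Theorem 3.1]{LS14}, except that the equality statement there assumes $R\in C^2$. Theorem~\ref{th:plane} is the case $d=2$. The proof occupies Sections~\ref{sec:spaces} and~\ref{sec:D}.

\subsection*{Neumann and Robin boundary conditions}
For $\hbar>0$ and real $\sigma\in L^\infty(\partial\Omega)$, let $\beta_1\leq\beta_2\leq\dots$ be the eigenvalues of the Robin form
\[
\hbar^2\int_\Omega|\nabla v|^2\,dx+\int_{\partial\Omega}\sigma v^2\,dS,\qquad v\in H^1(\Omega).
\]
We write them as $\beta_j(\Omega,\hbar,\sigma)$, and write $\overline\sigma$ for the mean of $\sigma$ over $\partial\Omega$. The Neumann eigenvalues are $\mu_j(\Omega)=\beta_j(\Omega,1,0)$.

\begin{theorem}[Neumann and Robin]\label{th:NR}
Let $\Omega$ and $H$ be as in Theorem~\ref{th:D}, with $V(\Omega)=V(\B)$. Then
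\begin{align*}
\sum_{j=2}^n\Phi\big(\mu_j(\Omega)/G\big)&\leq\sum_{j=2}^n\Phi\big(\mu_j(\B)\big),\\
\sum_{j=1}^n\Phi\Big(\beta_j\big(\Omega,\hbar/G^{1/2},\sigma|\Sp|/|\partial\Omega|\big)\Big)&\leq\sum_{j=1}^n\Phi\big(\beta_j(\B,\hbar,\overline\sigma)\big),
\end{align*}
for all $n$ and all concave increasing $\Phi$, defined on $(0,\infty)$ in the first line and on $\R$ in the second. When $n=1$, the second line holds with $G_0$ in place of $G$.
\end{theorem}

Up to rescaling, these are the Neumann and Robin inequalities of \cite[\S3]{LS14}. We prove them in Section~\ref{sec:NR}, without revisiting their equality cases.

\section{\bf Complete and incomplete eigenspaces}
\label{sec:spaces}

The first result will be applied to complete eigenspaces of the ball.

\begin{proposition}[Transplanting an invariant space]\label{pr:energy}
Assume $V(\Omega)=V(\B)$. Let $u_1,\dots,u_N\in C^1(\overline\B)$ be real and orthonormal in $L^2(\B)$, and suppose their span is invariant under $O(d)$. Then the Lipschitz functions $v_j=u_j\circ T$ are orthonormal in $L^2(\Omega)$, and
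\[
\sum_{j=1}^N\int_\Omega|\nabla v_j|^2\,dx\leq G\sum_{j=1}^N\int_\B|\nabla u_j|^2\,dy .
\]
If the $u_j$ are radial, then this holds as an equality with $G_0$ in place of $G$.
\end{proposition}

\begin{proof}
Orthonormality follows from \eqref{eq:I}.

Put $\bu=(u_1,\dots,u_N)$. For $U\in O(d)$, the functions $u_j\circ U$ form another orthonormal basis of the same space. Hence $\bu(Uy)=Q\bu(y)$ for some matrix $Q\in O(N)$, and differentiating gives
\[
|D\bu(y)w|=|D\bu(Uy)Uw|,\qquad y\in\B,\ w\in\R^d .
\]
Given a unit vector $\zeta$ and a vector $\eta\perp\zeta$, we can choose $U$ with $U\zeta=e_1$ and $U\eta=\pm|\eta|e_2$, for either sign. Therefore, for $a\in\R$ and $0\leq t<1$,
\[
|D\bu(t\zeta)(a\zeta+\eta)|^2=\big|D\bu(te_1)(ae_1\pm|\eta|e_2)\big|^2 .
\]
As both signs give the same value, the cross term on the right vanishes. That is,
\begin{equation}\label{eq:pyth}
|D\bu(t\zeta)(a\zeta+\eta)|^2=p(t)\,a^2+q(t)\,|\eta|^2,
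\end{equation}
where $p(t)=|D\bu(te_1)e_1|^2$ and $q(t)=|D\bu(te_1)e_2|^2$. Summing \eqref{eq:pyth} over an orthonormal basis of $\R^d$ that contains $\zeta$, we find
\begin{equation}\label{eq:ball}
\sum_j|\nabla u_j(y)|^2=p(|y|)+(d-1)\,q(|y|).
\end{equation}

Almost everywhere in $\Omega$ we have $\partial_iT=(\partial_i\rho)H+\rho\,\partial_iH$, and $\partial_iH\perp H$ because $|H|=1$. So we may apply \eqref{eq:pyth} to $\partial_i(\bu\circ T)=D\bu(\rho H)\,\partial_iT$. Summing over $i$ gives the key identity
\begin{equation}\label{eq:key}
\sum_j|\nabla v_j|^2=p(\rho)\,|\nabla\rho|^2+q(\rho)\,\rho^2\lVert DH\rVert^2 .
\end{equation}
Integrating it with the help of \eqref{eq:I0} and \eqref{eq:I1} yields
\[
\sum_j\int_\Omega|\nabla v_j|^2\,dx=G_0\int_\B p(|y|)\,dy+G_1\int_\B(d-1)\,q(|y|)\,dy .
\]
Now compare with \eqref{eq:ball}, noting that $p,q\geq0$, and that $q=0$ if the $u_j$ are radial.
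\end{proof}

The second result disposes of incomplete eigenspaces.

\begin{lemma}[It suffices to test at the gaps]\label{le:seq}
Let $a_1\leq a_2\leq\dots$ and $b_1\leq b_2\leq\dots$ lie in an open interval $I$, with $b_j\to\infty$. Suppose
\[
\sum_{j=1}^Na_j\leq\sum_{j=1}^Nb_j\qquad\text{whenever $b_N<b_{N+1}$.}
\]
Then $\sum_{j=1}^n\Phi(a_j)\leq\sum_{j=1}^n\Phi(b_j)$ for every $n$ and every concave increasing $\Phi:I\to\R$.
\end{lemma}

\begin{proof}
Let $S_n=\sum_{j=1}^n(a_j-b_j)$ and $S_0=0$. Fix $n$, and let $m<j\leq N$ be the range of indices for which $b_j=b_n$. By hypothesis, $S_m\leq0$ and $S_N\leq0$. If $a_n\leq b_n$, then $a_j\leq b_j$ for $m<j\leq n$, and so $S_n\leq S_m$. Otherwise $a_j>b_j$ for $n<j\leq N$, and so $S_n\leq S_N$. Thus $S_n\leq0$ for every $n$.

The rest is standard majorization \cite[\S3.17]{HLP}. The right derivatives $c_j=\Phi'_+(b_j)$ satisfy $c_1\geq c_2\geq\dots\geq0$. By concavity and summation by parts,
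\[
\sum_{j=1}^n\big(\Phi(a_j)-\Phi(b_j)\big)\leq\sum_{j=1}^nc_j(a_j-b_j)=c_nS_n+\sum_{j=1}^{n-1}(c_j-c_{j+1})S_j\leq0 .\qedhere
\]
\end{proof}

\section{\bf Dirichlet eigenvalues --- proof of Theorem~\ref{th:D}}
\label{sec:D}

We use the Rayleigh--Poincar\'e principle \cite[p.~98]{B80}: the sum of the lowest $N$ eigenvalues of a quadratic form is at most the sum of its values on any $N$ orthonormal functions in the form domain.

By scale invariance we may assume $V(\Omega)=V(\B)$. Let $u_1,u_2,\dots$ be real orthonormal Dirichlet eigenfunctions of $\B$, in order of increasing eigenvalue. They are smooth on $\overline\B$. Each $v_j=u_j\circ T$ is Lipschitz and vanishes on $\partial\Omega$, and so belongs to $H^1_0(\Omega)$.

Suppose $\lambda_N(\B)<\lambda_{N+1}(\B)$. Then $u_1,\dots,u_N$ span a sum of complete eigenspaces, which is invariant under $O(d)$. By the Rayleigh--Poincar\'e principle and Proposition~\ref{pr:energy},
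\begin{equation}\label{eq:gap}
\sum_{j=1}^N\lambda_j(\Omega)\leq\sum_{j=1}^N\int_\Omega|\nabla v_j|^2\,dx\leq G\sum_{j=1}^N\lambda_j(\B).
\end{equation}
Lemma~\ref{le:seq}, with $a_j=\lambda_j(\Omega)V^{2/d}/G$ and $b_j=\lambda_j(\B)V^{2/d}$, now gives \eqref{eq:main}.

\subsection*{Particular cases}
The four listed functionals come from $\Phi(a)=a^s$, $\log a$, $-a^s$ and $-e^{-ta}$, respectively. Centered balls give equality in \eqref{eq:main} because they have $G=1$.

\subsection*{The first two eigenvalues}
Since $u_1$ is radial, Proposition~\ref{pr:energy} with $N=1$ gives
\begin{equation}\label{eq:first}
\lambda_1(\Omega)\leq\int_\Omega|\nabla v_1|^2\,dx=G_0\,\lambda_1(\B),
\end{equation}
which is \eqref{eq:low} for $j=1$. Ashbaugh and Benguria \cite{AB92} proved that $\lambda_2(\Omega)/\lambda_1(\Omega)\leq\lambda_2(\B)/\lambda_1(\B)$ for every bounded domain in $\R^d$. Multiplying the two inequalities gives \eqref{eq:low} for $j=2$.

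\subsection*{Equality statement}
Let
\[
J(t)=1-\frac{t^2}{2d}+\frac{t^4}{8d(d+2)}-\dotsb
\]
be the unique solution of $J''+(d-1)J'/t+J=0$ that tends to $1$ at $t=0$. With $k^2=\lambda_1(\B)$, the function $u_1(y)$ is a multiple of $J(k|y|)$. Hence $v_1$ is a multiple of $v(r\xi)=J\big(kr/R(\xi)\big)$.

If equality holds in \eqref{eq:first}, then $v$ minimizes the Rayleigh quotient. So $v$ is smooth in $\Omega$ and satisfies $\Delta v+\kappa^2v=0$, where $\kappa^2=\lambda_1(\Omega)$. The mean of $v$ over the sphere of radius $r$ solves the radial form of this equation and tends to $1$ as $r\to0$. This gives the classical mean value property
\[
\fint J(kr/R)=J(\kappa r),\qquad 0<r<\min R .
\]
The coefficients of $r^2$ and $r^4$ show that $\fint R^{-2}=\kappa^2/k^2$ and $\fint R^{-4}=\kappa^4/k^4$. Thus $R^{-2}$ has variance zero. Hence $R$ is constant and $\Omega$ is a centered ball. \qed

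\section{\bf Neumann and Robin eigenvalues --- proof of Theorem~\ref{th:NR}}
\label{sec:NR}

Let $u_j$ be real orthonormal eigenfunctions for $\beta_j(\B,\hbar,\overline\sigma)$, and suppose there is a gap after the $N$th eigenvalue. The span of $u_1,\dots,u_N$ is again invariant. The relation $\bu(Uy)=Q\bu(y)$ shows that $\sum_{j\leq N}u_j^2$ is constant on $\Sp$. Hence $\sum_{j\leq N}v_j^2$ equals the same constant on $\partial\Omega$, and so
\[
\frac{|\Sp|}{|\partial\Omega|}\sum_{j=1}^N\int_{\partial\Omega}\sigma v_j^2\,dS=\sum_{j=1}^N\int_\Sp\overline\sigma\,u_j^2\,dS .
\]
Add $\hbar^2/G$ times the inequality in Proposition~\ref{pr:energy}. The Rayleigh--Poincar\'e principle then gives
\[
\sum_{j=1}^N\beta_j\big(\Omega,\hbar/G^{1/2},\sigma|\Sp|/|\partial\Omega|\big)\leq\sum_{j=1}^N\beta_j(\B,\hbar,\overline\sigma),
\]
and Lemma~\ref{le:seq} finishes the Robin case. For $N=1$ we may use $G_0$, because the ground state of the ball is simple and radial.

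For the Neumann case take $\hbar=1$ and $\sigma=0$. Drop the terms with $j=1$, which vanish, before applying the lemma. \qed

\section{\bf Existence of the map $H$ --- proof of Lemma~\ref{le:exist}}
\label{sec:exist}

We use Moser's flow \cite{M65} in place of the spherical coordinate construction of \cite{LS14}. Put $K=R^d/\fint R^d$, and suppose first that $K$ is smooth. Let $w$ be the solution of $\Delta_\Sp w=K-1$ with mean zero. For $0\leq t\leq1$ set
\[
K_t=(1-t)K+t,\qquad X_t=\nabla w/K_t .
\]
Then $\partial_tK_t+\operatorname{div}(K_tX_t)=0$, and so the flow of $X_t$ carries $K\,dS$ to $K_t\,dS$. Its time-one map $H$ therefore satisfies \eqref{eq:adm}. By the Schauder estimate $\lVert w\rVert_{C^2}\leq C_d\lVert K-1\rVert_{C^{0,1/2}}$ and Gronwall's inequality, the Lipschitz constants of $H$ and $H^{-1}$ are bounded in terms of $d$, $\min K$ and the Lipschitz constant of $K$.

In general, approximate $K$ uniformly by smooth positive functions having mean $1$ and uniformly bounded Lipschitz constants. By the Arzel\`a--Ascoli theorem, a subsequence of the corresponding maps converges uniformly, together with their inverses. The limit is a bi-Lipschitz homeomorphism, and \eqref{eq:adm} passes to the limit. \qed

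\begin{thebibliography}{99}

\bibitem{AB92} M. S. Ashbaugh and R. D. Benguria, \emph{A sharp bound for the ratio of the first two eigenvalues of Dirichlet Laplacians and extensions}, Ann. of Math. (2) 135 (1992), 601--628.

\bibitem{B80} C. Bandle, \emph{Isoperimetric Inequalities and Applications}, Pitman, Boston, 1980.

\bibitem{BP15} D. Buoso and L. Provenzano, \emph{A few shape optimization results for a biharmonic Steklov problem}, J. Differential Equations 259 (2015), 1778--1818.

\bibitem{EHIS17} A. El Soufi, E. M. Harrell II, S. Ilias and J. Stubbe, \emph{On sums of eigenvalues of elliptic operators on manifolds}, J. Spectr. Theory 7 (2017), 985--1022.

\bibitem{FK08} P. Freitas and D. Krej\v{c}i\v{r}\'{\i}k, \emph{A sharp upper bound for the first Dirichlet eigenvalue and the growth of the isoperimetric constant of convex domains}, Proc. Amer. Math. Soc. 136 (2008), 2997--3006.

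\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{LS14} R. S. Laugesen and B. A. Siudeja, \emph{Sharp spectral bounds on starlike domains}, J. Spectr. Theory 4 (2014), 309--347; arXiv:1209.1058.

\bibitem{LS15} R. S. Laugesen and B. A. Siudeja, \emph{Magnetic spectral bounds on starlike plane domains}, ESAIM Control Optim. Calc. Var. 21 (2015), 670--689.

\bibitem{M65} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{PS54} G. P\'olya and M. Schiffer, \emph{Convexity of functionals by transplantation}, J. Analyse Math. 3 (1954), 245--346.

\bibitem{PS51} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem{S96} R. S. Strichartz, \emph{Estimates for sums of eigenvalues for domains in homogeneous spaces}, J. Funct. Anal. 137 (1996), 152--190.

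\bibitem{T66} T. Takahashi, \emph{Minimal immersions of Riemannian manifolds}, J. Math. Soc. Japan 18 (1966), 380--385.

\end{thebibliography}

\end{document}
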